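\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

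\title[Linearity forces freeness]{Asymptotic root distribution under arbitrary linear operators: linearity forces freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a sequence of linear operators on polynomials of growing degree, we ask how it can act on asymptotic root distributions. Repeated differentiation, polar differentiation, the backward heat flow and the finite free convolutions all act through free probability. We prove that on the real line nothing else can happen. If the operators transform real root distributions into real root distributions, then, up to a reflection, the transformation is a linear fractional map whose operator coefficients are free from the variable. Every such map occurs. The operators are not assumed to have any structure, nor to preserve real roots in any degree. As applications, free additive convolution is the only extension of addition to measures that is a limit of degree preserving bilinear operations on polynomials, and repeated polar differentiation gives the only linear operations that fix point masses.
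\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Free probability and linear operators on polynomials}

Let $\PP_n$ be the space of complex polynomials of degree at most $n$. A nonzero $p\in\PP_n$ has $n$ roots in $\hat\cc=\cc\cup\{\infty\}$, the missing ones being placed at $\infty$. We write $\meas p$ for their empirical distribution, and call $p$ \emph{real rooted} if they all lie in $\hat\rr=\rr\cup\{\infty\}$.

Suppose that $p_n\in\PP_n$ is real rooted and $\meas{p_n}\to\mu$. Steinerberger \cite{St} predicted that differentiating down to degree $n/t$ produces the limit $F^t\mu$, the dilation by $1/t$ of the free convolution power $\mu^{\boxplus t}$. This was proved in \cite{HK,AGP,AFPU}. The finite free convolutions of \cite{MSS} converge to Voiculescu's free convolutions \cite{Ma,AP,AGP}, and the backward heat flow converges to free convolution with a semicircle law \cite{Ka}. Perales and Yang \cite{PY} treated the polar derivative
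$$D_ap(x)=np(x)-(x-a)p'(x),\qquad D_\infty p=p'.$$
They obtained a M\"obius conjugate $F_a^t$ of $F^t$, modelled it by a Schur complement, and observed that it fixes the Cauchy distribution. Campbell and Jalowy \cite{CJ} then treated the operators $f(\partial)$ and $f(x\partial)$ for Laguerre--P\'olya functions $f$, and obtained free L\'evy processes.

Each of these results starts from a given operator and finds free probability in the limit. This raises the question of whether freeness is a feature of the examples or a general law. Could some other linear operator produce classical convolution, Boolean convolution, or an operation of a new kind?

In a fixed degree, the operators $T$ that preserve real roots were classified by Borcea and Br\"and\'en \cite{BB}, in terms of the zeros of the \emph{symbol} $T[(x-w)^n]$. That theorem does not settle the question. A limit theorem allows all the roots to lie slightly off the real line, and $o(n)$ of them to lie anywhere. Moreover, root distributions describe a polynomial only up to factors $e^{o(n)}$, whereas expanding it in the powers $(x-w)^n$ involves exponentially large cancellations.

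\subsection{Our contribution}

We determine all the limit theorems of this kind. Throughout the paper $n=n_j\to\infty$ and $m=m_j$, with $m/n\to c\in(0,\infty)$; we call $c$ the \emph{ratio}. We write $\MM(K)$ for the probability measures on $K$, with the weak topology, and $\MM_0\subset\MM(\rr)$ for those without atoms. A sequence of polynomials $p_j$ may be indexed by any infinite set of indices $j$.

\begin{definition}\label{def:induce}
Nonzero linear maps $T_j:\PP_n\to\PP_m$ \emph{induce} a map $\Phi:\MM_0\to\MM(\hat\rr)$ if
$$\meas{T_jp_j}\to\Phi(\mu)$$
whenever the $p_j\in\PP_n$ are real rooted, $T_jp_j\neq0$, and $\meas{p_j}\to\mu\in\MM_0$.
\end{definition}

To describe the answer we identify $\hat\rr$ with the unit circle $\TT$ by the Cayley transform $\kappa(\lambda)=(\lambda+i)/(\lambda-i)$.

\begin{definition}\label{def:free}
In a von Neumann algebra $\mathcal N$ with a faithful normal finite trace $\tau$, let $U$ be a unitary and let $P$ and $Q=1-P$ be projections with $\tau(P)=c$ and $\tau(Q)=1$. Let $U_{11},U_{12},U_{21},U_{22}$ be the blocks of $U$ with respect to $(P,Q)$, and let $M=W^*(U,P)$. Given $\mu\in\MM_0$, let $V\in Q\mathcal NQ$ be a unitary with distribution $\mu$ that is free from $QMQ$. We define $\Phi_U(\mu)$ as the distribution of
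\begin{equation}\label{eq:lft}
\Psi_U(V):=U_{11}+U_{12}V(Q-U_{22}V)^{-1}U_{21}
\end{equation}
in $(P\mathcal NP,\tau/c)$. We call $\Phi_U$ a \emph{free M\"obius transform} of ratio $c$.
\end{definition}

We check in Section \ref{sec:free} that \eqref{eq:lft} is a well defined unitary. When $U=\kappa(H)$ and $V=\kappa(X)$ with $H,X$ self-adjoint, it is the Cayley transform of the Schur complement $H_{11}-H_{12}(H_{22}+X)^{-1}H_{21}$. Let $\iota$ denote the reflection $\lambda\mapsto-\lambda$, acting on measures and on polynomials.

\begin{theorem}[Classification of the induced maps]\label{thm:main}
For $c\in(0,\infty)$ and $\Phi:\MM_0\to\MM(\hat\rr)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is induced by some sequence of linear operators of ratio $c$.
\item[(b)] $\Phi$ is induced by a sequence of linear operators of ratio $c$ that send every real rooted polynomial to a real rooted polynomial or to zero.
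\item[(c)] $\Phi=\Phi_U$ or $\Phi=\Phi_U\circ\iota$ for a free M\"obius transform $\Phi_U$ of ratio $c$.
\end{enumerate}
\end{theorem}

In particular, every induced map is governed by a scalar subordination equation (Lemma \ref{lem:sub} and Corollary \ref{cor:formula}). The main implication is (a)$\Rightarrow$(c). It follows from our second result, in which we do not assume that limits exist, or that they depend only on $\mu$. We say that real rooted polynomials $p_j$ are \emph{separated} if, for some $\delta>0$, the roots of $p_j$ are simple and at chordal distance at least $\delta/n$ from one another.

\begin{theorem}[Rigidity]\label{thm:rigid.intro}
Let $T_j:\PP_n\to\PP_m$ be nonzero linear maps. Assume that all limit points of $\meas{T_jp_j}$ are carried by $\hat\rr$ whenever the $p_j$ are real rooted, $T_jp_j\ne0$, and $\meas{p_j}$ has a limit in $\MM_0$. Then there are a subsequence and a map $\Phi$ as in Theorem \ref{thm:main}(c) such that, along this subsequence,
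$$\meas{T_jp_j}\to\Phi(\mu)$$
for all separated $p_j$ with $T_jp_j\neq0$ and $\meas{p_j}\to\mu$.
\end{theorem}

The proof has three steps. First, since the real rooted polynomials contain large convex sets, the roots of $T_jp_j$ can be read from a weighted operator norm of $T_j$, and exponential cancellation is impossible unless the action is locally constant. Second, a linear identity satisfied by $\prod_i(1-a_ix)^{n_i}$ gives a first order system for this norm. Together with harmonicity in the output variable, this system forces holomorphic dependence on the parameters $a_i$ or on their conjugates. Third, H\"ormander's $L^2$ estimate and a determinantal representation produce the unitary $U$.

\begin{remark}
Measures with atoms are left out of Definition \ref{def:induce} to make the hypothesis weaker. For instance, $p(x)\mapsto p(x/n)$ induces the constant map $\delta_\infty$, but has no well defined action on $\delta_0$. On the other hand, we do use inputs on the whole real line. Operations that act only on polynomials with positive roots, such as the rectangular convolution, are not covered.
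\end{remark}

\subsection{Applications and examples}

Our first application characterizes free convolution with no reference to independence or to noncommuting variables. It may be compared with the classification of natural notions of independence \cite{Mur}.

\begin{theorem}\label{thm:conv}
Let $B_j:\PP_n\times\PP_n\to\PP_n$ be nonzero bilinear maps and let $\star$ be a binary operation on $\MM(\rr)$. Assume that $\meas{B_j(p_j,r_j)}\to\mu\star\nu$ whenever $p_j,r_j$ are real rooted, $B_j(p_j,r_j)\ne0$, $\meas{p_j}\to\mu\in\MM(\rr)$ and $\meas{r_j}\to\nu\in\MM(\rr)$. If $\delta_a\star\delta_b=\delta_{a+b}$ for all $a,b\in\rr$, then $\star=\boxplus$.
\end{theorem}

Thus the classical, Boolean and monotone convolutions have no analogue of the finite free convolution. Our second application shows that the invariance of the Cauchy distribution found in \cite{PY} singles out polar differentiation.

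\begin{theorem}\label{thm:polar}
Let $\Phi$ be induced by linear operators of ratio $c$. Then $\Phi$ fixes every Cauchy distribution if and only if $c\le1$ and $\Phi$ is induced by products $D_{a_1}\cdots D_{a_{n-m}}$ whose poles $a_k=a_k^{(j)}\in\hat\rr$ have a limiting distribution. This is the case if $\Phi(\mu)\to\delta_a$ as $\mu\to\delta_a$, for every $a\in\rr$.
\end{theorem}

For $c=1$ the product is taken to be empty, and $\Phi$ is the identity.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} fixes coordinates, recalls some potential theory and introduces the first order system. In Section \ref{sec:free} we study free M\"obius transforms and realize them by operators on polynomials. Theorems \ref{thm:main} and \ref{thm:rigid.intro} are proved in Section \ref{sec:rigid}. Section \ref{sec:examples} contains the proofs of Theorems \ref{thm:conv} and \ref{thm:polar}.

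\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and measures on the circle}

The map $\kappa$ sends the lower half-plane $\cc^-$ onto the unit disc $\dd$, and $1/\kappa$ sends $\cc^+$ onto $\dd$. For $p\in\PP_n$, the function $(X+i)^{-n}p(X)$ is a polynomial in $x=1/\kappa(X)$. This defines a linear automorphism of $\PP_n$, and
\begin{equation}\label{eq:cayley}
1-\frac{\kappa(\lambda)}{\kappa(X)}=\frac{2i(\lambda-X)}{(\lambda-i)(X+i)}.
\end{equation}
We use these coordinates until Section \ref{sec:examples}. Thus a real rooted polynomial has the form $p=C\prod_{i=1}^n(1-a_ix)$ with $a_i\in\TT$, and $\meas p=\frac1n\sum\delta_{a_i}$. The reflection becomes $a\mapsto\bar a$ on measures and $\iota p(x)=x^np(1/x)$ on polynomials. We put $p^*(x)=x^n\overline{p(1/\bar x)}$. Every real rooted polynomial has a nonzero multiple with $p=p^*$, and this identity means that $e^{-in\theta/2}p(e^{i\theta})$ is real.

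\begin{notation}
For $\mu\in\MM(\overline\dd)$ and $x\in\dd$, let $L_\mu(x)=\int\log(1-ax)\,d\mu(a)$. A measure on $\TT$ is determined by $\re L_\mu$, and also by $\im L_\mu$. For $a\in\dd^d$, let $\gamma_a\in\MM(\TT)$ be the average of the Poisson measures at $a_1,\dots,a_d$, and let
$$\varphi_a(x):=\re L_{\gamma_a}(x)=\frac1d\sum_{i=1}^d\log|1-a_ix|,\qquad q_a(x):=\prod_{i=1}^d(1-a_ix)^{n_i}.$$
Here $n_1,\dots,n_d$ are fixed integers with sum $n$ and $|n_i-n/d|<1$. Hence $\log|q_a|=n\varphi_a+O(1)$ on $\TT$, locally uniformly in $a$.
\end{notation}

On the real line, the $\gamma_a$ are mixtures of Cauchy distributions. They are dense in $\MM(\TT)$.

\begin{remark}\label{rem:cont}
If $T\ne0$, the polynomial map $(a_i)\mapsto T\prod(1-a_ix)$ cannot vanish on an open subset of $\TT^n$. So every $\mu$ is the limit of a sequence with $T_jp_j\neq0$. A diagonal argument then shows that an induced map is continuous on $\MM_0$. In the same way, the operation $\star$ of Theorem \ref{thm:conv} is continuous.
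\end{remark}

\subsection{Plurisubharmonic functions}

We use the following facts \cite[Theorems 3.2.12 and 3.2.13]{Ho2}. A sequence of plurisubharmonic (psh) functions $u_j$ on a domain, locally bounded above uniformly in $j$, has a subsequence that tends locally uniformly to $u\equiv-\infty$ or converges in $L^1_{\rm loc}$ to a psh function $u$. In the second case the gradients also converge in $L^1_{\rm loc}$. In both cases Hartogs' lemma holds:
\begin{equation}\label{eq:hartogs}
\limsup_j\,\sup_Ku_j\le\sup_Ku\qquad\text{for every compact }K.
\end{equation}
We also use Bernstein's inequality: if $f\in\PP_m$ and $|f(z)|\le1$ for $|z-z_0|\le r$, then $|f(z)|\le\max(1,|z-z_0|/r)^m$ for all $z$.

\begin{notation}[Profiles]
The letter $\Delta$ denotes a closed disc in $\dd$ with rational center and positive rational radius, and $\|f\|_\Delta=\max_\Delta|f|$. Given a harmonic function $h$ on $\dd$, we say that $f_j\in\PP_m$ has \emph{profile} $h$ if
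$$\frac1n\log\|f_j\|_\Delta\to\max_\Delta h\qquad\text{for all }\Delta.$$
It has profile $h$ \emph{up to scaling} if $\alpha_jf_j$ has profile $h$ for some $\alpha_j>0$. This determines $h$ up to an additive constant.
\end{notation}

If $\meas{f_j}\to\nu\in\MM(\overline\dd)$, then $f_j$ has profile $c\re L_\nu$ up to scaling. Indeed, the normalized logarithmic potentials converge in $L^1_{\rm loc}$, which gives the lower bound, and \eqref{eq:hartogs} gives the upper bound.

\subsection{The eikonal system}

We say that a real function $u$ of $a\in\dd^d$ solves the \emph{eikonal system} at a point if the quantities $Y_i=-2d\,\partial u/\partial a_i$ satisfy
\begin{equation}\label{eq:eik}
Y_i-Y_k=(a_i-a_k)Y_iY_k\qquad\text{for all }i,k.
\end{equation}
A holomorphic function $E$ solves it if $\re E$ does; in this case $Y_i=-d\,\partial E/\partial a_i$. Notice that $Y_i=y/(1-a_iy)$ satisfies \eqref{eq:eik} for every $y$.

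The next lemma passes from a linear differential equation to an equation for the limiting potential, as in \cite{BR}.

\begin{lemma}\label{lem:eik}
Let $T_j:\PP_n\to\PP_m$ be linear. If $\frac1n\log|T_jq_a(z)|\to u(z;a)$ in $L^1_{\rm loc}(\dd\times\dd^d)$, then $u$ solves \eqref{eq:eik} almost everywhere.
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial a_i$. Since $\partial_iq_a=-n_ixq_a/(1-a_ix)$, for $i\neq k$ we have
$$\frac{\partial_kq_a}{n_k}-\frac{\partial_iq_a}{n_i}=(a_i-a_k)\frac{\partial_i\partial_kq_a}{n_in_k}.$$
By linearity, $F=T_jq_a(z)$ satisfies the same equation. With $Y_i^{(j)}=-\partial_iF/(n_iF)$ it reads
$$Y_i^{(j)}-Y_k^{(j)}=(a_i-a_k)\Big(Y_i^{(j)}Y_k^{(j)}+\frac{\partial_i\partial_k\log F}{n_in_k}\Big).$$
Convergence of gradients gives $Y_i^{(j)}\to Y_i$ in $L^1_{\rm loc}$. It remains to show that the last term tends to $0$ locally in measure. By polarization it suffices to treat a pure second derivative in a fixed direction of $\cc^d$. On almost every complex line with this direction, $F$ is a nonzero polynomial in the parameter $t$, with at most $n$ zeros $t_l$. On a bounded set we have
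$$\int\big|n^{-2}\partial_t^2\log F\big|^{2/3}\,dA(t)\le n^{-4/3}\sum_l\int|t-t_l|^{-4/3}\,dA(t)\le Cn^{-1/3}.$$
Fubini's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem:unique}
Two holomorphic solutions of \eqref{eq:eik} on $\dd^d$ that agree on the diagonal $a_1=\dots=a_d$ are equal.
\end{lemma}

\begin{proof}
Otherwise, let $H$ be the lowest nonzero homogeneous part of their difference, of degree $r\ge1$. The terms of degree $r-1$ in \eqref{eq:eik} give $\partial_iH=\partial_kH$ for all $i,k$. So $H$ is a multiple of $(a_1+\dots+a_d)^r$. It vanishes on the diagonal, hence $H=0$.
\end{proof}

\section{Free M\"obius transforms}\label{sec:free}

We keep the notation of Definition \ref{def:free}. Taking a free product with amalgamation over $\cc P+\cc Q$, we may assume that $Q\mathcal NQ$ contains an algebra $\cA\cong L^\infty[0,1]$ that is free from $QMQ$.

\subsection{The potential and subordination}

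For $z\in\dd$ and $V\in\cA$ with $\|V\|<1$, define
$$E_U(z;V):=\tau\log\big(1-U(zP+V)\big),\qquad W(z):=U_{22}+zU_{21}(P-zU_{11})^{-1}U_{12},$$
where the logarithm is given by its power series. We call $S_U(z,w):=E_U(z;wQ)$ the \emph{symbol} of $U$. For $a\in\dd^d$ we write $E_U(z;a):=E_U(z;\sum a_iQ_i)$, where $Q_i\in\cA$ are orthogonal projections of trace $1/d$.

With $\xi=(Q-U_{22}V)^{-1}U_{21}$ we have $U(P+V\xi)=\Psi_U(V)+\xi$. Therefore
\begin{equation}\label{eq:energy}
P-\Psi_U(V)^*\Psi_U(V)=\xi^*(Q-V^*V)\xi.
\end{equation}
So $\Psi_U(V)$ is a contraction, and by symmetry so is $W(z)\in QMQ$. The two Schur complements of $1-U(zP+V)$ are $P-z\Psi_U(V)$ and $Q-W(z)V$. The differential $\tau(X^{-1}dX)$ of $\tau\log X$ is additive under products and vanishes on unipotent block triangular matrices. Hence
\begin{equation}\label{eq:schur}
E_U(z;V)=E_U(0;V)+\tau\log(P-z\Psi_U(V))=E_U(z;0)+\tau\log(Q-W(z)V).
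\end{equation}
By freeness, the last expression depends on $V$ only through the moments $\tau(V^k)$, $k\geq1$. The dependence is continuous when $\|V\|\le r<1$.

For a contraction $X\in Q\mathcal NQ$, define $\eta_X$ by $\tau((Q-sX)^{-1})=1/(1-s\eta_X(s))$. The left side has real part greater than $1/2$ when $|s|\,\|X\|<1$. So on this disc $|s\eta_X(s)|<1$, and the Schwarz lemma gives $|\eta_X|\le\|X\|$.

The next lemma is a form of multiplicative subordination \cite{Bi}. We prove it with the resolvent method of Haagerup and Lehner \cite{Ha,Le}.

\begin{lemma}\label{lem:sub}
Let $z\in\dd$, $W=W(z)$, and $V\in\cA$ with $\|V\|<1$. The system
\begin{equation}\label{eq:fixed}
y=\eta_W(w),\qquad w=\eta_V(y)
\end{equation}
has a unique solution with $w\in\dd$. For this solution and every $R\in\cA$,
\begin{equation}\label{eq:sub}
\tau\big(R(Q-WV)^{-1}W\big)=y\,\tau\big(R(Q-yV)^{-1}\big),\qquad \partial_zE_U(z;V)=(\partial_zS_U)(z,w).
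\end{equation}
In particular, $a\mapsto E_U(z;a)$ solves the eikonal system.
\end{lemma}

\begin{proof}
The map $\eta_V\circ\eta_W$ sends $\dd$ into the closed disc of radius $\|V\|$. By Rouch\'e's theorem it has a unique fixed point, which is simple. If $V$ is replaced by $\zeta V$, this point is holomorphic in $\zeta$. By analytic continuation, we may thus assume that $\|V\|$ is small.

By \eqref{eq:fixed}, the elements $W^\circ=(W-y)(Q-wW)^{-1}$ and $V^\circ=(V-w)(Q-yV)^{-1}$ have trace zero. Expanding the product gives
$$(Q-wW)(Q-W^\circ V^\circ)(Q-yV)=(1-wy)(Q-WV).$$
Since $\|V^\circ\|$ is small, the series $\Sigma=\sum_{k\ge0}(W^\circ V^\circ)^k$ converges, and we obtain
$$(Q-WV)^{-1}W=(Q-yV)^{-1}\Sigma\,(W^\circ+y),\qquad V(Q-WV)^{-1}=(V^\circ+w)\,\Sigma\,(Q-wW)^{-1}.$$
Multiply the first identity by $R$ and the second by $W'(z)\in QMQ$, and take traces. By freeness, only the terms with $k=0$ and with the scalars $y$ and $w$ survive. In view of \eqref{eq:schur}, this gives both formulas in \eqref{eq:sub}. Finally, the choice $R=Q_i$ gives $-d\,\partial_{a_i}E_U(z;a)=y/(1-a_iy)$.
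\end{proof}

\begin{lemma}\label{lem:boundary}
Let $V\in\cA$ be a unitary with distribution $\mu\in\MM_0$. Then
\begin{equation}\label{eq:noatom}
\lim_{r\uparrow1}\,(1-r)\,\tau\big((Q-rW(z)V)^{-1}\big)=0\qquad\text{for all }z\in\dd.
\end{equation}
The inverse in \eqref{eq:lft} exists as an affiliated operator, $\Psi_U(V)$ is unitary, and
\begin{equation}\label{eq:LPhi}
cL_{\Phi_U(\mu)}(z)=\lim_{r\uparrow1}\big(E_U(z;rV)-E_U(0;rV)\big)
\end{equation}
locally uniformly in $z\in\dd$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, the expression in \eqref{eq:noatom} equals $\int\frac{1-r}{1-ry_ra}\,d\mu(a)$ for some $|y_r|\le1$. The integrand is bounded by $1$, and it is $O_\eps(1-r)$ outside an arc of length $\eps$. Since $\mu$ has no atoms, short arcs have uniformly small mass. This proves \eqref{eq:noatom}.

Let $Z=U_{22}V=W(0)V$. By the mean ergodic theorem, $(1-r)(Q-rZ)^{-1}$ converges strongly to the projection onto $\ker(Q-Z)$, which is zero by \eqref{eq:noatom}. Hence $Q-Z$ is invertible among affiliated operators. Moreover, $(Q-Z)(Q-rZ)^{-1}=Q-(1-r)Z(Q-rZ)^{-1}\to Q$ in measure. It follows that $\Psi_U(rV)\to\Psi_U(V)$ in measure, and so in $L^2$, as these are contractions. Identity \eqref{eq:energy} holds for $V$, so $\Psi_U(V)$ is an isometry in a finite algebra, and hence a unitary. Now \eqref{eq:LPhi} follows from \eqref{eq:schur}.
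\end{proof}

\begin{corollary}\label{cor:formula}
Let $\mu\in\MM_0$ and $z\in\dd$. If $(y,w)\in\dd^2$ is a stationary point of
$$S_U(z,w)+L_\mu(y)-\log(1-wy),$$
then $cL'_{\Phi_U(\mu)}(z)=(\partial_zS_U)(z,w)$.
\end{corollary}

\begin{proof}
Stationarity is the system \eqref{eq:fixed} for the unitary $V$. The map $\eta_V$ is not an automorphism of $\dd$, since otherwise $\tau((Q-sV)^{-1})$ would have a pole on $\TT$ and $\mu$ would have an atom. So $\eta_V\circ\eta_W$ is not the identity. By Hurwitz's theorem, the fixed point for $rV$ tends to $w$ as $r\uparrow1$. Now use \eqref{eq:sub} and \eqref{eq:LPhi}.
\end{proof}

\subsection{Characterization of the symbols}

For a polynomial $K(z,w)$ of bidegree at most $(m,n)$, put $\widetilde K(z,w)=z^mw^n\overline{K(1/\bar z,1/\bar w)}$. We call $K$ \emph{admissible} if it has no zeros in $\dd^2$, $K(0,0)=1$, and $\widetilde K$ is a unimodular multiple of $K$. By \cite[Theorem 3.2]{GKVW}, an analogue for the bidisc of the Helton--Vinnikov theorem \cite{HV}, an admissible polynomial has the form
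\begin{equation}\label{eq:det}
K(z,w)=\det\big(1-U(zI_m\oplus wI_n)\big)\qquad\text{for a unitary matrix }U.
\end{equation}

\begin{proposition}\label{prop:symbols}
Fix the degrees $m_j,n_j$. For a holomorphic function $S$ on $\dd^2$ with $S(0,0)=0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S=S_U$ for some $U$ as in Definition \ref{def:free}.
\item[(ii)] $\re S$ extends to a psh function $u$ on $\cc^2$ with $u(z,w)\le c\log^+|z|+\log^+|w|+C$.
\item[(iii)] There are admissible $K_j$ of bidegree $(m_j,n_j)$ with $\frac1n\log K_j\to S$ locally uniformly.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Take the logarithm of the Fuglede--Kadison determinant, $u=\tau\log|1-U(zP+wQ)|$. It equals $\re S_U$ on $\dd^2$, and it is psh by \cite[Section 3]{Br}. The operator $1-U(zP+wQ)$ is the product of an operator of norm at most $2$ and $\max(1,|z|)P+\max(1,|w|)Q$. Multiplicativity of the determinant gives the growth bound.

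(iii)$\Rightarrow$(i). Represent $K_j$ by \eqref{eq:det}, and let $U,P$ be the classes of $U_j$ and $I_m\oplus0$ in the ultraproduct of the matrix algebras with traces $\frac1n\operatorname{Tr}$. The power series of $\frac1n\log K_j$ converges termwise to that of $S_U$ along the ultrafilter.

(ii)$\Rightarrow$(iii). We adapt the approximation of currents by divisors of Duval and Sibony \cite{DS}. Fix $0<r<r'<1$, $0<\theta<1$, and $\eps>0$ with $\theta c+\eps<c$ and $\theta+\eps<1$. Let $\chi\in C_c^\infty(\dd^2)$ be equal to $1$ on $(r'\dd)^2$, and let
$$\rho(z,w)=\log\max(|z|,|w|,r)-\log r',\qquad \psi=2n(\theta u+\eps\rho).$$
The function $\rho$ is psh. It is nonnegative on the support of $\bar\partial\chi$, and it equals $-\delta:=\log(r/r')<0$ on $(r\dd)^2$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho1}, the equation $\bar\partial v=e^{n\theta S}\bar\partial\chi$ has a solution on $\cc^2$ with
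$$\int\frac{|v|^2e^{-\psi}}{(1+|z|^2+|w|^2)^2}\le\int|e^{n\theta S}\bar\partial\chi|^2e^{-\psi}\le\int|\bar\partial\chi|^2.$$
The function $H=\chi e^{n\theta S}-v$ is entire. The mean value inequality on unit balls gives
$$|H(z,w)|\le C_n(1+|z|)^{n(\theta c+\eps)+2}(1+|w|)^{n(\theta+\eps)+2}.$$
So for large $j$, $H$ is a polynomial of degree less than $m$ in $z$ and less than $n$ in $w$. On $(r\dd)^2$, the function $ve^{-n\theta S}$ is holomorphic and has $L^2$ norm $O(e^{-n\eps\delta})$. Hence $He^{-n\theta S}\to1$ locally uniformly there.

Thus $K^0(z,w)=H(r^2z,r^2w)/H(0,0)$ has no zeros in $\overline\dd{}^2$ for large $j$, and $\frac1n\log K^0\to\theta S(r^2z,r^2w)$. The quotient $\widetilde{K^0}/K^0$ is unimodular on $\TT^2$ and vanishes for $z=0$, so it is bounded by $|z|$ on $\dd^2$. Therefore $K^0+\widetilde{K^0}$ is admissible and has the same limit. A diagonal argument with $r,\theta\uparrow1$ gives (iii).
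\end{proof}

\subsection{Realization by operators on polynomials}

\begin{lemma}\label{lem:realize}
Let $K_j$ be admissible with $\frac1n\log K_j\to S_U$, and let $T_j:\PP_n\to\PP_m$ be the linear map with $T_j[(1-wx)^n](z)=K_j(z,w)$. Then $T_j$ sends real rooted polynomials to real rooted polynomials or to zero, and the $T_j$ induce $\Phi_U$.
\end{lemma}

\begin{proof}
The polynomial $F_j(z;a)=T_j[\prod_{i=1}^n(1-a_ix)](z)$ is symmetric and affine in each $a_i$, and it restricts to $K_j$ on the diagonal. By the Grace--Walsh--Szeg\H{o} theorem \cite{RS}, it has no zeros in $\dd\times\dd^n$. By Hurwitz's theorem, for real rooted $p$ the polynomial $T_jp$ is zero or has no zeros in $\dd$. The symmetry of $K_j$ says that $T_j(p^*)$ is a fixed multiple of $(T_jp)^*$. The first claim follows, as in \cite{BB}.

Since $F_j$ has no zeros and has degree at most $m$ in $z$, we have
\begin{equation}\label{eq:lip}
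|\partial_z\log F_j|\le\frac m{1-|z|},\qquad|\partial_{a_i}\log F_j|\le\frac1{1-|a_i|}.
\end{equation}
So for fixed $d$, the functions $\frac1n\log T_jq_a(z)$ form a normal family on $\dd\times\dd^d$. Every limit solves \eqref{eq:eik} by Lemma \ref{lem:eik}, and equals $S_U$ on the diagonal. By Lemmas \ref{lem:unique} and \ref{lem:sub}, the limit is $E_U(z;a)$.

Now let $p_j=\prod(1-a_ix)$ be real rooted, with $T_jp_j\ne0$ and $\meas{p_j}\to\mu\in\MM_0$. Let $V\in\cA$ be a unitary with distribution $\mu$, and put $G_j(z,\zeta)=F_j(z;\zeta a_1,\dots,\zeta a_n)$. For $\zeta\in\dd$, approximate the distribution of $\zeta V$ in the Wasserstein distance by $d$ equal atoms of modulus $|\zeta|$. Then \eqref{eq:lip} and the previous paragraph give
$$\tfrac1n\log G_j(z,\zeta)\to E_U(z;\zeta V).$$
Fix $z\in\dd$ and write $G_j(z,\zeta)=G_j(z,0)\prod_{k=1}^n(1-b_k\zeta)$, where $b_k\in\overline\dd\setminus\{1\}$. Every limit point $\beta$ of $\frac1n\sum\delta_{b_k}$ satisfies $L_\beta(\zeta)=\tau\log(Q-\zeta W(z)V)$, so $\beta(\{1\})=0$ by \eqref{eq:noatom}. The function $\arg(1-b)$ is bounded and continuous on $\overline\dd\setminus\{1\}$. Therefore
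$$\tfrac1n\im\log G_j(z,1)\to\lim_{r\uparrow1}\im E_U(z;rV).$$
Recall that $G_j(\cdot,1)=T_jp_j$. Subtracting the value at $z=0$ and using \eqref{eq:LPhi}, we see that every limit point $\nu$ of $\meas{T_jp_j}$ has $\im L_\nu=\im L_{\Phi_U(\mu)}$. Hence $\nu=\Phi_U(\mu)$.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:rigid}

\subsection{Regular sequences}

\begin{definition}
A sequence of real rooted polynomials $p_j\in\PP_n$ with simple roots is \emph{regular}, with limit $\mu$ and potential $\varphi$, if:
\begin{itemize}
\item $\meas{p_j}\to\mu$, and $\varphi=\re L_\mu$ extends continuously to $\overline\dd$;
\item for some positive $\eps_j\to0$, each arc of $\TT$ between consecutive zeros of $p_j$ contains a point where $|p_j|\ge|p_j(0)|\,e^{n(\varphi-\eps_j)}$.
\end{itemize}
\end{definition}

The continuity of $\varphi$ implies that $\mu\in\MM_0$.

\begin{lemma}\label{lem:regular}
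\begin{enumerate}
\item[(a)] A separated sequence whose root distributions converge is regular.
\item[(b)] For $a\in\dd^d$, the sequence $q_a+q_a^*$ is regular with limit $\gamma_a$.
\item[(c)] Let $p_j$ be regular, scaled so that $p_j=p_j^*$ and $|p_j(0)|=1$. Then $|p_j|\le e^{n(\varphi+o(1))}$ uniformly on $\TT$. Every sequence chosen from the convex sets
$$\mathcal B_j:=\big\{p_j+s:\ s=s^*\in\PP_n,\ \ |s|\le\tfrac12e^{n(\varphi-\eps_j)}\text{ on }\TT\big\}$$
is regular, with the same limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The limit has a bounded density, so $\varphi$ is continuous. Let $x$ be the midpoint between two consecutive zeros. The $k$-th nearest zero is at distance at least a constant times $k/n$ from $x$. So replacing $\log|1-ax|$ by $\log\max(|1-ax|,\eta)$ changes its average over the roots by $O(\eta)$. The truncated averages converge, uniformly in $x$, to a function that is at least $\varphi$. Let $\eta\to0$.

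(b) The Blaschke product $q_a^*/q_a$ has degree $n$, so its argument $\beta(\theta)$ increases strictly, by $2\pi n$ in one turn. We have $e^{-in\theta/2}(q_a+q_a^*)(e^{i\theta})=\pm2|q_a(e^{i\theta})|\cos(\beta(\theta)/2)$. Hence there are $n$ simple zeros on $\TT$, and between consecutive ones the modulus reaches $2|q_a|$. Since $q_a^*/q_a\to0$ locally uniformly in $\dd$, the limit is $\gamma_a$.

(c) For $|a|=|x|=1$ and $r<1$ we have $|1-ax|\le r^{-1/2}|1-rax|$. Thus $\frac1n\log|p_j(x)|\le\varphi(rx)-\frac12\log r+o(1)$, and we let $r\uparrow1$. Next, $e^{-in\theta/2}p_j(e^{i\theta})$ alternates in sign at the $n$ points given by the definition. Adding $s$ preserves these signs and at least half of the modulus. So $p_j+s$ has exactly one zero between consecutive such points. Finally $|s(0)|\le\frac12$, because $\varphi$ has mean zero on $\TT$.
\end{proof}

We now state a more general form of Theorem \ref{thm:rigid.intro}, in which the roots of $T_jp_j$ only have to leave one half-plane asymptotically empty. Recall that $\overline\dd$ corresponds to $\cc^-\cup\hat\rr$.

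\begin{theorem}\label{thm:rigid}
Let $T_j:\PP_n\to\PP_m$ be nonzero linear maps. Assume that for every regular sequence with $T_jp_j\ne0$, all limit points of $\meas{T_jp_j}$ are carried by $\overline\dd$. Then there are a subsequence and a map $\Phi$ as in Theorem \ref{thm:main}(c) with the following property. For every regular sequence along this subsequence, with limit $\mu$ and $T_jp_j\neq0$, every limit point $\nu$ of $\meas{T_jp_j}$ satisfies $L_\nu=L_{\Phi(\mu)}$.
\end{theorem}

For the rest of the section we fix such operators. The hypothesis says that, for regular $p_j$ with $T_jp_j\ne0$, every subsequence of $T_jp_j$ has a further subsequence with a harmonic profile up to scaling.

\subsection{The weighted norm}

For a real continuous function $\varphi$ on $\TT$, let
$$N_j(\Delta;\varphi):=\frac1n\log\sup\big\{\|T_jp\|_\Delta:\ p\in\PP_n,\ |p|\le e^{n\varphi}\text{ on }\TT\big\}.$$
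This is $1$-Lipschitz in $\varphi$ for the uniform norm. Fix a disc $\Delta_0$ and scale $T_j$ so that $N_j(\Delta_0;0)=0$. By Bernstein's inequality, each sequence $N_j(\Delta;\varphi)$ is bounded. By separability, we can pass to a subsequence along which it converges for all $\Delta$ and all $\varphi$. This is the subsequence of Theorem \ref{thm:rigid}, and we work along it from now on.

\begin{lemma}\label{lem:norm}
Let $\varphi$ be the potential of a regular sequence $p_j$. There is a harmonic function $N(\cdot\,;\varphi)$ on $\dd$ such that:
\begin{enumerate}
\item[(a)] $N_j(\Delta;\varphi)\to\max_\Delta N(\cdot\,;\varphi)$ for all $\Delta$;
\item[(b)] if $T_jp_j\ne0$, then $T_jp_j$ has profile $N(\cdot\,;\varphi)$ up to scaling;
\item[(c)] there are $p'_j\in\mathcal B_j$ such that $T_jp'_j$ has profile $N(\cdot\,;\varphi)$.
\end{enumerate}
For two such potentials, $|N(z;\varphi)-N(z;\varphi')|\le\|\varphi-\varphi'\|_\infty$ for all $z\in\dd$.
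\end{lemma}

\begin{proof}
Every $p$ with $|p|\le\frac12e^{n(\varphi-\eps_j)}$ on $\TT$ can be written as $s_1+is_2$, where $s_k=s_k^*$ obeys the same bound. Also $s_k=(p_j+s_k)-p_j$ is a difference of two elements of $\mathcal B_j$. Together with Lemma \ref{lem:regular}(c), this gives
\begin{equation}\label{eq:supB}
\frac1n\log\max_{p\in\mathcal B_j}\|T_jp\|_\Delta=N_j(\Delta;\varphi)+o(1).
\end{equation}

Suppose that along some subsequence, $p_j',p_j''\in\mathcal B_j$ and $\alpha_j,\beta_j>0$ are such that $\alpha_jT_jp'_j$ and $\beta_jT_jp''_j$ have profiles $h'$ and $h''$. We claim that $h'-h''$ is constant. Rescaling $\beta_j$, we may assume that $h'(0)=h''(0)$. If $h'\ne h''$, the open sets $\{h'>h''\}$ and $\{h''>h'\}$ are both nonempty. Put $f_j=T_j(\alpha_jp_j'+\beta_jp_j'')$. Then $\frac1n\log\|f_j\|_\Delta$ tends to $\max_\Delta h'$ for $\Delta$ in the first set, and to $\max_\Delta h''$ for $\Delta$ in the second. On the other hand, $\alpha_jp_j'+\beta_jp_j''$ is a multiple of an element of $\mathcal B_j$, by convexity. So a subsequence of $f_j$ has a harmonic profile. It agrees with $h'$ on one open set and with $h''$ on another, whence $h'=h''$. This proves the claim.

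Now take any subsequence along which some $T_jp_j'$, with $p'_j\in\mathcal B_j$, has a profile $h$ up to scaling. One exists by \eqref{eq:supB} and the hypothesis. By the claim and the hypothesis, along this subsequence
$$\|T_jp\|_\Delta=\|T_jp\|_{\Delta_0}\exp\Big(n\big(\max_\Delta h-\max_{\Delta_0}h+o(1)\big)\Big)\qquad\text{uniformly in }p\in\mathcal B_j.$$
Taking the maximum over $p$ and using \eqref{eq:supB}, we find that $\lim N_j(\Delta;\varphi)-\max_\Delta h$ does not depend on $\Delta$. This proves (a). It also shows that every such $h$ equals $N(\cdot\,;\varphi)$ up to a constant, which gives (b) for all sequences in $\mathcal B_j$. For (c), maximize $\|T_jp\|_{\Delta_0}$ over $\mathcal B_j$. The Lipschitz bound follows from (a) by shrinking $\Delta$ to a point.
\end{proof}

\subsection{Absence of cancellation}

For $a\in\dd^d$ we write
$$N(z;a):=N(z;\varphi_a),\qquad g(z;a):=2\,\partial_zN(z;a).$$
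Both functions are locally Lipschitz and depend on $a$ only through $\gamma_a$, and $g$ is holomorphic in $z$. We call $a\in\dd^d$ \emph{active} if $b\mapsto g(\cdot\,;b)$ is not constant on any neighborhood of $a$ in $\dd^d$.

\begin{lemma}\label{lem:nocancel}
If $a$ is active, then $T_j(q_a+q_a^*)$ has profile $N(\cdot\,;a)$, without any scaling.
\end{lemma}

\begin{proof}
Let $p_j=q_a+q_a^*$. The upper bound holds by the definition of $N_j$. If the lemma fails, then by Lemma \ref{lem:norm}(b) there are $\delta>0$ and a subsequence along which
$$\limsup\tfrac1n\log\|T_jp_j\|_\Delta\le\max_\Delta N(\cdot\,;a)-\delta\qquad\text{for all }\Delta.$$
This includes the case $T_jp_j=0$. Choose $b$ with $\|\varphi_b-\varphi_a\|_\infty<\delta/3$ and $g(\cdot\,;b)\ne g(\cdot\,;a)$. Lemma \ref{lem:norm}(c) gives $p'_j=p_j'^*$ with $|p_j'|\le e^{n(\varphi_b+o(1))}$ such that $T_jp_j'$ has profile $N(\cdot\,;b)$.

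For large $j$ we have $e^{-n\delta/2}|p_j'|\le e^{n(\varphi_a-\delta/7)}$ on $\TT$. By Lemma \ref{lem:regular}, the sequence $p_j+e^{-n\delta/2}p_j'$ is regular with potential $\varphi_a$. Since $N(\cdot\,;b)-\delta/2\ge N(\cdot\,;a)-5\delta/6$, its image has profile $N(\cdot\,;b)-\delta/2$. By Lemma \ref{lem:norm}(b), the difference $N(\cdot\,;b)-N(\cdot\,;a)$ is constant. This contradicts the choice of $b$.
\end{proof}

The formula $T_j^\sharp p(z):=\overline{(T_jp^*)(\bar z)}$ defines another complex linear map $\PP_n\to\PP_m$. For fixed $d\geq1$, the psh functions $\frac1n\log|T_jq_a(z)|$ and $\frac1n\log|T_j^\sharp q_a(z)|$ are locally bounded above on $\dd\times\dd^d$. Let $u$ and $u^\sharp$ be their limits along a common subsequence, possibly equal to $-\infty$. By the definition of $N_j$ and the continuity of $N$, both $u(z;a)$ and $u^\sharp(\bar z;a)$ are at most $N(z;a)$. If $T_j(q_a+q_a^*)$ has profile $N(\cdot\,;a)$, then
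\begin{equation}\label{eq:max}
\max\big(u(z;a),\,u^\sharp(\bar z;a)\big)=N(z;a)\qquad\text{for all }z\in\dd.
\end{equation}
To see this, apply \eqref{eq:hartogs} to $\Delta\times\{a\}$, shrink $\Delta$ to $z$, and use upper semicontinuity.

\subsection{Holomorphic dependence on the roots}

\begin{proposition}\label{prop:holo}
Let $d\ge2$. On $\dd\times\dd^d$, the function $g$ is holomorphic in $a$ or antiholomorphic in $a$. If it is holomorphic and not constant in $a$, then $N=\re E$ for a holomorphic function $E(z;a)$ that solves the eikonal system.
\end{proposition}

\begin{proof}
\textbf{Step 1: the system holds almost everywhere on the active set.}
The difference quotients of $N$ in $a$ are harmonic in $z$ and bounded, locally uniformly in $a$. Apply Rademacher's theorem for a countable dense set of $z$. It follows that for almost every $a$, the derivatives $Y_i(z;a)=-2d\,\partial_{a_i}N(z;a)$ exist for all $z$ and are complex valued harmonic functions of $z$. They are locally bounded in $(z,a)$, and
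\begin{equation}\label{eq:dg}
\partial_{a_i}g=-\tfrac1d\,\partial_zY_i,\qquad\partial_{\bar a_i}g=-\tfrac1d\,\overline{\partial_{\bar z}Y_i}.
\end{equation}
Two functions in $W^{1,1}_{\rm loc}$ have the same gradient almost everywhere on the set where they agree. By Lemma \ref{lem:nocancel}, \eqref{eq:max} and Lemma \ref{lem:eik}, the $Y_i$ satisfy \eqref{eq:eik} for almost every active $a$ and almost every $z$. By continuity in $z$, they do so for all $z$.

\textbf{Step 2: a pointwise alternative.}
Fix such an $a$ with distinct coordinates, and put $R=1+(a_1-a_2)Y_1$. By \eqref{eq:eik},
\begin{equation}\label{eq:R}
R\cdot\big(1-(a_1-a_2)Y_2\big)=1.
\end{equation}
Thus $R$ and $1/R$ are both harmonic in $z$, and
$$0=\partial_z\partial_{\bar z}(1/R)=2R^{-3}\,\partial_zR\;\partial_{\bar z}R.$$
Here $\partial_zR$ is holomorphic and $\partial_{\bar z}R$ is antiholomorphic, so one of them vanishes identically. Since $Y_i=Y_1/(1+(a_1-a_i)Y_1)$, the $Y_i$ are all holomorphic in $z$ or all antiholomorphic in $z$.

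Call $a$ \emph{positive} if $Y_1(\cdot\,;a)$ is holomorphic and not constant. By \eqref{eq:dg}, at a positive point all the forms $d_ag(z;\cdot)$ have type $(1,0)$. At almost every other point they all have type $(0,1)$; this includes the inactive points, where they vanish.

\textbf{Step 3: the alternative is global.}
We use the fact that the minors of a gradient form a closed form, as is done for differential inclusions \cite{Mu}. For $z_1,z_2\in\dd$, the form
$$\omega=d_ag(z_1;\cdot)\wedge d_ag(z_2;\cdot)$$
on $\dd^d$ is closed in the sense of distributions, because $g$ is locally Lipschitz. By Step 2 it has no component of type $(1,1)$. The $(2,1)$ component of $d\omega=0$ is therefore $\bar\partial\omega^{2,0}=0$. So the coefficient $\omega_{12}$ of $da_1\wedge da_2$ agrees almost everywhere with a holomorphic function.

This coefficient vanishes at almost every point that is not positive. At a positive point, \eqref{eq:R} gives $\partial_zY_2=R^{-2}\partial_zY_1$, and hence
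$$\omega_{12}=d^{-2}\,\partial_zY_1(z_1)\,\partial_zY_1(z_2)\,\big(R(z_2)^{-2}-R(z_1)^{-2}\big).$$
This is nonzero for some pair of rational points $z_1,z_2$.

Suppose that the set of positive points is not null. Then for some pair $z_1,z_2$ the holomorphic function $\omega_{12}$ is not identically zero. It is then nonzero almost everywhere, so almost every point is positive, and $g$ is holomorphic in $a$. If instead the set of positive points is null, then $g$ is antiholomorphic in $a$.

\textbf{Step 4: from $g$ to $N$.}
Suppose that $g$ is holomorphic and not constant in $a$. Then every point is active. The functions $A_i=\partial_zY_i=-d\,\partial_{a_i}g$ are holomorphic on $\dd\times\dd^d$, and by symmetry none of them vanishes identically. We have $R^2=A_1/A_2$ almost everywhere. Differentiating in $z$ gives
$$2(a_1-a_2)A_1R=\partial_z(A_1/A_2).$$
So $R$, and with it $Y_1$, agrees almost everywhere with a meromorphic function of $(z,a)$. Since $Y_1$ is locally bounded, this function is holomorphic. By symmetry the same holds for every $Y_i$. Thus $\partial_zN$ and all the $\partial_{a_i}N$ are holomorphic, which means that $N$ is pluriharmonic. Hence $N=\re E$, and \eqref{eq:eik} holds everywhere by continuity.
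\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We first find a unitary $U$ and an integer $d_0$ such that, possibly after replacing $T_j$ by $T_j\circ\iota$,
\begin{equation}\label{eq:goal}
N(z;a)-N(0;a)=\re\big(E_U(z;a)-E_U(0;a)\big)\qquad\text{for }a\in\dd^d,\ \ d_0\mid d.
\end{equation}

\textbf{Case 1: $g$ is constant in $a$ for every $d$.}
By Lemma \ref{lem:norm}, the left side of \eqref{eq:goal} equals $c\re L_\nu(z)$ for one fixed $\nu\in\MM(\overline\dd)$. Replacing each point of $\dd$ by its Poisson measure does not change $L_\nu$, so we may take $\nu\in\MM(\TT)$. Then \eqref{eq:goal} holds for $U=U_{11}+Q$, where $U_{11}$ is a unitary with distribution $\nu$.

\textbf{Case 2: $g$ is not constant in $a\in\dd^{d_0}$ for some $d_0$.}
We may assume that $d_0\ge2$. Replacing $T_j$ by $T_j\circ\iota$ preserves the hypothesis and replaces $N(z;a)$ by $N(z;\bar a)$. By Proposition \ref{prop:holo}, we may therefore assume that $g$ is holomorphic on $\dd\times\dd^{d_0}$. If $d_0\mid d$, then $\dd^{d_0}$ embeds in $\dd^d$ by repeating coordinates, so $g$ cannot be antiholomorphic in $a\in\dd^d$. Scale $T_j$ so that $N(0;0)=0$. By Proposition \ref{prop:holo}, we have $N=\re E$ on $\dd\times\dd^d$, where $E$ is holomorphic, solves \eqref{eq:eik}, and $E(0;0)=0$. The function
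$$S(z,w):=E(z;w,\dots,w)$$
does not depend on $d$.

We claim that $S$ satisfies Proposition \ref{prop:symbols}(ii). Consider the limits $u,u^\sharp$ for $d=1$. By Bernstein's inequality in each variable,
$$\tfrac1n\log\big|T_j[(1-wx)^n](z)\big|\le\tfrac mn\log^+|z|+\log^+|w|+C\qquad\text{on }\cc^2.$$
So we may take $u$ to be a limit on all of $\cc^2$, with the required growth. Every point $(w,\dots,w)\in\dd^{d_0}$ is active, and the corresponding polynomial $q_a$ is $(1-wx)^n$. By Lemma \ref{lem:nocancel} and \eqref{eq:max},
$$\max\big(u(z,w),\,u^\sharp(\bar z,w)\big)=\re S(z,w)\qquad\text{on }\dd^2.$$
By the maximum principle, either $u=\re S$ on $\dd^2$, which proves the claim, or $u<\re S$ everywhere on $\dd^2$.

In the second case, $\re S(\bar z,w)=u^\sharp(z,w)$ is psh. Its complex Hessian has zero diagonal, so it vanishes, and $\partial_z\partial_wS=0$. Then for each $z$, the solutions $E(z;\cdot)-S(z,0)$ and $E(0;\cdot)$ of \eqref{eq:eik} agree on the diagonal. By Lemma \ref{lem:unique} they are equal, so $g=\partial_zE$ is constant in $a$. This contradiction proves the claim.

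By Proposition \ref{prop:symbols}, we have $S=S_U$ for some $U$. Lemmas \ref{lem:unique} and \ref{lem:sub} give $E=E_U$ on $\dd\times\dd^d$, and \eqref{eq:goal} follows.

\textbf{Conclusion.}
Let $p_j$ be regular, with limit $\mu$ and potential $\varphi$, and let $V\in\cA$ be a unitary with distribution $\mu$. Fix $r<1$, and choose points $a\in(r\TT)^d$, with $d_0\mid d$, whose empirical measures tend to the distribution of $rV$. Then $E_U(z;a)\to E_U(z;rV)$, and $\varphi_a(x)\to\varphi(rx)$ uniformly on $\TT$. Now let $r\uparrow1$. The Lipschitz bound of Lemma \ref{lem:norm}, together with \eqref{eq:goal} and \eqref{eq:LPhi}, gives
$$N(z;\varphi)-N(0;\varphi)=c\re L_{\Phi_U(\mu)}(z).$$
If $T_jp_j\neq0$, then by Lemma \ref{lem:norm}(b) the left side equals $c\re L_\nu(z)$ for every limit point $\nu$ of $\meas{T_jp_j}$. Hence $L_\nu=L_{\Phi_U(\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid.intro}]
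The hypothesis of Theorem \ref{thm:rigid} holds, and separated sequences are regular by Lemma \ref{lem:regular}(a). Every limit point $\nu$ is carried by $\TT$, so $L_\nu=L_{\Phi(\mu)}$ implies $\nu=\Phi(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (b)$\Rightarrow$(a) is trivial. The implication (c)$\Rightarrow$(b) follows from Proposition \ref{prop:symbols} and Lemma \ref{lem:realize}, composing with $\iota$ if necessary.

Assume (a). Theorem \ref{thm:rigid} gives a map $\Phi'$ as in (c). By Lemmas \ref{lem:regular} and \ref{lem:norm}(c), each $\gamma_a$ is the limit of a regular sequence with $T_jp_j\ne0$. Hence $\Phi(\gamma_a)=\Phi'(\gamma_a)$. Both maps are induced, so both are continuous by Remark \ref{rem:cont}. Since the $\gamma_a$ are dense in $\MM_0$, we conclude that $\Phi=\Phi'$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

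We return to the real line. Let $G_\mu(z)=\int_\rr(z-t)^{-1}d\mu(t)$ for $\mu\in\MM(\hat\rr)$. For $w\in\cc^-$, let $\mathsf C_w$ be the Cauchy distribution with $G_{\mathsf C_w}(z)=1/(z-w)$ on $\cc^+$. It corresponds to $\gamma_{\kappa(w)}$, whose moments are $\kappa(w)^k$. For $z\in\cc^+$ and $w\in\cc^-$, put
$$\hat S_U(z,w):=S_U\big(1/\kappa(z),\kappa(w)\big)+c\log(z+i)+\log(w-i).$$
Using \eqref{eq:cayley}, the results of Section \ref{sec:free} take the following form.
\begin{enumerate}
\item[(A)] We have $\partial_z\hat S_U(z,w)=c\,G_{\Phi_U(\mathsf C_w)}(z)$. This is \eqref{eq:LPhi} for $\mu=\mathsf C_w$.
\item[(B)] For each $z$, the function $\partial_w\hat S_U(z,\cdot)$ is the Cauchy transform on $\cc^-$ of a measure in $\MM(\hat\rr)$. This follows from \eqref{eq:schur}, because by Herglotz's theorem the numbers $\tau(W^k)$ are the moments of a measure in $\MM(\TT)$.
\item[(C)] If $\mu\in\MM_0$ and $(y,w)\in\cc^+\times\cc^-$ satisfies
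$$G_\mu(y)=\frac1{y-w}=-\partial_w\hat S_U(z,w),$$
then $c\,G_{\Phi_U(\mu)}(z)=\partial_z\hat S_U(z,w)$. This is Corollary \ref{cor:formula}.
\end{enumerate}

\begin{proposition}\label{prop:point}
Let $\Phi$ be induced by linear operators of ratio $c$, and let $\nu\in\MM(\rr)$. If $\Phi(\mu)\to\delta_a\boxplus\nu$ as $\mu\to\delta_a$, for every $a\in\rr$, then
\begin{equation}\label{eq:cauchy}
G_{\Phi(\mathsf C_w)}(z)=G_\nu(z-w)\qquad\text{for all }z\in\cc^+,\ w\in\cc^-.
\end{equation}
If \eqref{eq:cauchy} holds, then $c\le1$ and $\Phi=\Phi_U$, where for some $\rho\in\MM(\hat\rr)$
\begin{equation}\label{eq:Shat}
\partial_z\hat S_U=c\,G_\nu(z-w),\qquad\partial_w\hat S_U=-c\,G_\nu(z-w)+(1-c)\,G_\rho(w).
\end{equation}
If moreover $c=1$, then $\Phi(\mu)=\mu\boxplus\nu$ for all $\mu\in\MM_0$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} and (A), the bounded function $w\mapsto G_{\Phi(\mathsf C_w)}(z)$ is holomorphic if $\Phi=\Phi_U$, and antiholomorphic if $\Phi=\Phi_U\circ\iota$. In both cases it is harmonic, and hence determined by its boundary values. Under the first hypothesis these are $G_\nu(z-a)$, which gives \eqref{eq:cauchy}.

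Assume \eqref{eq:cauchy}. The right side is holomorphic and not constant in $w$, so $\Phi=\Phi_U$, and (A) gives the first formula in \eqref{eq:Shat}. It follows that $\partial_w\hat S_U+c\,G_\nu(z-w)$ does not depend on $z$. Letting $z\to i\infty$ and using (B), we see that it equals $G_\sigma(w)$ for some $\sigma\in\MM(\hat\rr)$. As $w\to-i\infty$, we then have $w\,\partial_w\hat S_U\to c+\sigma(\rr)$. By (B), this limit is at most $1$. So $c\le1$ and $G_\sigma=(1-c)G_\rho$ for some $\rho\in\MM(\hat\rr)$.

Let $c=1$ and $\mu\in\MM_0$. By additive subordination \cite{Bi,BeB}, for each $z\in\cc^+$ there are $\omega_1,\omega_2\in\cc^+$ with
$$G_{\mu\boxplus\nu}(z)=G_\mu(\omega_1)=G_\nu(\omega_2)=\frac1{\omega_1+\omega_2-z}.$$
Put $y=\omega_1$ and $w=z-\omega_2=y-1/G_\mu(y)$. Since $\mu$ is not a point mass, $w\in\cc^-$. Then (C) gives $G_{\Phi(\mu)}(z)=G_{\mu\boxplus\nu}(z)$.
\end{proof}

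\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Remark \ref{rem:cont}, the operation $\star$ is continuous, and for each $\nu$ there are real rooted $r_j$ with $\meas{r_j}\to\nu$ and $B_j(\cdot,r_j)\ne0$. These operators induce $\mu\mapsto\mu\star\nu$, with ratio $1$. The same holds in the second variable.

The map $\mu\mapsto\mu\star\delta_b$ sends $\delta_a$ to $\delta_a\boxplus\delta_b$. By Proposition \ref{prop:point} and continuity, $\mu\star\delta_b=\mu\boxplus\delta_b$ for all $\mu\in\MM(\rr)$. Now fix $\mu$. The map $\nu\mapsto\mu\star\nu$ sends $\delta_b$ to $\delta_b\boxplus\mu$. By Proposition \ref{prop:point} and continuity again, $\mu\star\nu=\mu\boxplus\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
We have $D_a(x-w)^n=n(a-w)(x-w)^{n-1}$ for $a\in\rr$. In the coordinates of Section \ref{sec:prelim}, the operator $D_{a_1}\cdots D_{a_{n-m}}$ therefore sends $(1-wx)^n$ to a constant multiple of the admissible polynomial
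$$(1-zw)^m\prod_{k=1}^{n-m}\big(1-\overline{\kappa(a_k)}\,w\big).$$
This remains true when some poles are at $\infty$. Suppose that the poles have limiting distribution $\rho$. By Proposition \ref{prop:symbols} and Lemma \ref{lem:realize}, these operators induce $\Phi_U$ for any $U$ satisfying \eqref{eq:Shat} with $\nu=\delta_0$, and such a $U$ exists. By (A), this map fixes every $\mathsf C_w$. The converse and the last assertion follow from Proposition \ref{prop:point} with $\nu=\delta_0$.
\end{proof}

\begin{example}[Polar derivatives and the $R$-transform]
For the maps of Theorem \ref{thm:polar}, let $(y,w)$ be as in (C), and put $h=G_\mu(y)$ and $g=G_{\Phi(\mu)}(z)$. Then
$$y-\frac1h=w=z-\frac1g,\qquad cg=h+(1-c)\,G_\rho(w).$$
So $w$ is the common value of the $R$-transforms of $\mu$ at $h$ and of $\Phi(\mu)$ at $g$, for the corresponding local branches. For $\rho=\delta_a$ and $c=1/t$, this is the relation for $F_a^t$ that was obtained formally in \cite[Section 7]{PY}.
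\end{example}

\begin{example}[The classical heat semigroup]
Classical convolution with a Gaussian law $\nu$ sends $\delta_a$ to $\delta_a\boxplus\nu$, but it differs from free convolution with $\nu$. By Proposition \ref{prop:point}, no sequence of linear operators $\PP_n\to\PP_n$ makes the root distribution evolve by the classical heat equation.
\end{example}

\end{document}
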